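\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\newcommand{\K}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sn}{\mathfrak{S}_n}

\begin{document}

\begin{frontmatter}

\title{Nil algebras, matrix invariants and Kuzmin's staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how often one element can occur in a nonzero product of an associative algebra of characteristic zero satisfying $a^n=0$. If $x^{b_1}y_1x^{b_2}\cdots y_{s-1}x^{b_s}\neq0$, then $(b_1,\dots,b_s)$ is weakly majorized by the staircase $(n-1,n-2,\dots,1)$ of Kuzmin's example, and all these inequalities are sharp. In particular the ideal generated by an element is nilpotent of index at most $\binom n2+1$, and this value is attained. For $n\geq3$ we also find the highest degree in one matrix of a minimal generator of the ring of invariants of several $n\times n$ matrices: it is $\binom n2$. This solves the Nagata--Higman problem for the degree in one variable. Kuzmin's conjecture on the total degree remains open.
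\end{abstract}

\end{frontmatter}

\section{Introduction}
Fix a field $\K$ of characteristic zero and an integer $n\geq2$. Algebras are associative and need not have a unit. For a $\K$-algebra $A$ we write $A^1=\K\oplus A$ for the algebra obtained by adjoining one.

Let $X,Y_1,Y_2,\dots$ be generic $n\times n$ matrices and let $\OO$ be the polynomial ring over $\K$ in their entries. The group $G=\mathrm{GL}_n$ acts on $\OO$ by simultaneous conjugation. We put $R=\OO^G$, and we write $R_m$ for the subring of the invariants of the $m$ matrices $X,Y_1,\dots,Y_{m-1}$. By the first fundamental theorem, due to K.~Sibirski{\u\i} \cite{sib} and C.~Procesi \cite{pro}, these rings are generated by the traces of the nonempty words in the generic matrices. Let $R_+$ be the ideal of the invariants without constant term. An invariant is \emph{decomposable} if it lies in $R_+^2$. For an element of $R_m$ it does not matter whether this is tested in $R$ or in $R_m$, as one sees by setting the remaining matrices equal to zero.

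Our first result gives the exact degree of the generators in each matrix.

\begin{thm}\label{main1}
An invariant which is homogeneous of degree greater than $\binom n2$ in $X$, and which vanishes when all the $Y_i$ are zero, is decomposable.

For $n\geq3$ and $m\geq2$, the highest degree in $X$ occurring in a minimal system of multihomogeneous generators of $R_m$ is exactly $\binom n2$.
\end{thm}

\begin{rem}
Modulo decomposable invariants one can replace an exterior power by a symmetric power. This idea is due to Yu.~Razmyslov \cite{raz}, who applied it to the $(n+1)$-th exterior power, which is zero. We apply it to the $n$-th exterior power, which is multiplicative. Theorem \ref{main1} then reduces to a statement on polynomials in the entries of a single matrix.
\end{rem}

Call an algebra $A$ \emph{nil of index $n$} if $a^n=0$ for all $a\in A$; we do not ask $n$ to be minimal. By the theorem of J.~Dubnov, V.~Ivanov, M.~Nagata and G.~Higman \cite{di,nag,hig} there is a least integer $d(n)$ such that $A^{d(n)}=0$ for every such $A$. E.~Kuzmin \cite{kuz} showed that the monomial
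\[
x^{n-1}y\,x^{n-2}y\cdots x^2y\,xy
\]
need not vanish, so that $d(n)\geq\binom{n+1}2$, and he conjectured that equality holds. The conjecture is known for $n\leq4$ by work of M.~Vaughan-Lee \cite{vl}, and for $n=5$ and two generators by work of I.~Shestakov and N.~Zhukavets \cite{sz}. Razmyslov \cite{raz} proved $d(n)\leq n^2$, and D.~Goel \cite{goel} has recently lowered this to $n^2-2$ for $n\geq3$. A survey can be found in \cite{dre}.

Our main result says that the exponents of $x$ in Kuzmin's monomial are extremal among all products, whatever the number and the nature of the other factors. For $j\geq0$ put
\[
\delta_j(n)=\sum_{i=1}^{j}\max(n-i,0).
\]
Thus $\delta_j(n)=jn-\binom{j+1}2$ for $j\leq n$, and $\delta_j(n)=\binom n2$ for $j\geq n-1$. Let $N$ be the free nil algebra of index $n$ on the letters $x,y_1,y_2,\dots$

\begin{thm}\label{main2}
Let $A$ be nil of index $n$. Let $x\in A$ and $y_1,\dots,y_{s-1}\in A^1$, and let $b_1,\dots,b_s$ be nonnegative integers. If the product
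\begin{equation}\label{word}
x^{b_1}y_1x^{b_2}y_2\cdots y_{s-1}x^{b_s}
\end{equation}
is not zero in $A^1$, then
\begin{equation}\label{major}
\sum_{i\in I}b_i\leq\delta_{|I|}(n)\qquad\text{for every }I\subset\{1,\dots,s\}.
\end{equation}

On the other hand, if $s\leq n$ and $(b_1,\dots,b_s)$ is a permutation of $(n-1,\dots,n-s)$, then the monomial \eqref{word} is not zero in $N$.
\end{thm}

\begin{rem}
Taking $I=\{1,\dots,s\}$ we find that $x$ occurs at most $\binom n2$ times in a nonzero product. This case comes from Theorem \ref{main1}. The other inequalities are obtained from it by passing to a quotient of the right ideal $xA^1$, which is nil of index $n-1$.

We do not prove Kuzmin's conjecture, and we do not lower the known bound for $d(n)$. What is determined here is the degree in each single variable.
\end{rem}

Section \ref{sec2} is devoted to Theorem \ref{main1}. Theorem \ref{main2} is proved in Section \ref{sec3}, where we also collect its consequences.

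\section{The degree in one matrix}\label{sec2}
We begin with the case of a single matrix and no group action.

Let $V=\K^n$ and let $S\subset\OO$ be the polynomial ring in the entries $\xi_{ij}$ of $X$. Let $J$ be the ideal of $S$ generated by $\tr(X)$ and by the polynomials $(v^TXu)^n$ with $u,v\in V$.

\begin{lem}\label{half}
The ideal $J$ contains every homogeneous polynomial of degree greater than $\binom n2$.
\end{lem}
\begin{pf}
The span of the generators of $J$ commutes with field extensions, since $\K$ is infinite. We may therefore suppose $\K$ algebraically closed.

Let $S$ act on itself by differential operators, with $\xi_{ij}$ acting as $\partial/\partial\xi_{ij}$. This gives a nondegenerate pairing on each homogeneous component $S_d$. Suppose that $J_d\neq S_d$, and choose a nonzero $P\in S_d$ orthogonal to $J_d$. We have to show that $d\leq\binom n2$.

If $g$ is one of the generators of $J$, then $g(\partial)P$ is orthogonal to all the polynomials of its own degree, so it is zero. Now $\tr(X)$ acts as the derivative in the direction of the identity matrix $I_n$, and $v^TXu$ acts as the derivative in the direction of $vu^T$. Hence, for every matrix $C$,
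\begin{itemize}
\item[(a)] $P(C+tI_n)=P(C)$;
\item[(b)] $P(C+tE)$ has degree at most $n-1$ in $t$ whenever $E$ has rank at most one.
\end{itemize}

Let $A=(a_{ij})$ and $B=(b_{ij})$ be two generic matrices, and consider the nonzero rational function
\[
Q(A,B)=\det(A)^{n-1}P(A^{-1}B).
\]
We claim that $Q$ is a polynomial. If it is not, then $Q=Q_0/\det(A)^e$, where $e>0$ and $Q_0$ is a polynomial not divisible by $\det(A)$. The determinant is irreducible, so there is a point $(A_0,B_0)$ such that $A_0$ has rank $n-1$ and $Q_0(A_0,B_0)\neq0$. Choose invertible matrices $g,h$ with $A_0=g\,\diag(0,1,\dots,1)\,h$ and put
\[
A_t=g\,\diag(t,1,\dots,1)\,h.
\]
Then $\det(A_t)$ is a nonzero constant times $t$, and $Q(A_t,B_0)$ has a pole at $t=0$. But $A_t^{-1}B_0=C+t^{-1}E$, where $C$ and $E$ are constant and $E$ has rank at most one. By (b) the pole of $P(A_t^{-1}B_0)$ has order at most $n-1$, so $Q(A_t,B_0)$ is regular at $t=0$. This contradiction proves the claim.

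The polynomial $Q$ is homogeneous of degree $d$ in $B$ and of degree $n(n-1)-d$ in $A$. The operators
\[
D=\sum_{i,j}a_{ij}\frac{\partial}{\partial b_{ij}},\qquad
D'=\sum_{i,j}b_{ij}\frac{\partial}{\partial a_{ij}}
\]
generate an action of $\mathfrak{sl}_2$ on the finite dimensional space of the forms of degree $n(n-1)$ in $(A,B)$. On a bihomogeneous form, $[D,D']$ acts as the degree in $A$ minus the degree in $B$. By (a) we have $Q(A,B+tA)=Q(A,B)$, that is $DQ=0$. Thus $Q$ is a highest weight vector, and its weight $n(n-1)-2d$ is nonnegative.\qed
\end{pf}

\begin{rem}
The substitution of $A^{-1}B$ for $X$ is the usual way of relating invariants of matrices to semi-invariants, see M.~Domokos \cite{dom0}. The last step is the classical argument which bounds the weight of a seminvariant of a binary form.
\end{rem}

For an $n\times n$ matrix $M$ over $\OO$ we write $e_i(M)$ and $h_i(M)$ for the traces of its $i$-th exterior and symmetric powers. They are the elementary and the complete symmetric functions of the eigenvalues, so that
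\begin{equation}\label{eh}
\sum_{i=0}^n(-1)^ie_i(M)\,h_{n-i}(M)=0.
\end{equation}
The group $\sn$ acts on $V^{\otimes n}$ by permuting the factors. If $\pi=\frac1{n!}\sum_{\sigma\in\sn}\sigma$ is the projection onto the symmetric tensors, then $h_n(M)=\tr(\pi M^{\otimes n})$.

\begin{lem}\label{det}
We have $J\OO\cap R\subset R_+^2+\K\,\tr(X)+\K\det(X)$.
\end{lem}
\begin{pf}
Call $L$ the right hand side, and note that it is an ideal of $R$. Consider the $\OO$-linear and $G$-equivariant map
\[
\OO\oplus\bigl(\OO\otimes\End(V^{\otimes n})\bigr)\longrightarrow\OO,\qquad
(g,\Phi)\longmapsto g\,\tr(X)+\tr(\pi X^{\otimes n}\Phi).
\]
Its image contains $J\OO$, because $(v^TXu)^n=\tr\bigl(\pi X^{\otimes n}(uv^T)^{\otimes n}\bigr)$. Since $G$ is linearly reductive, every invariant in the image comes from an invariant pair $(g,\Phi)$. The term $g\,\tr(X)$ then lies in $L$, and it remains to treat the other one.

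Let $Z_1,\dots,Z_n$ be new generic matrices. The element $\Phi$ is determined by $\tr\bigl((Z_1\otimes\dots\otimes Z_n)\Phi\bigr)$, which is an invariant, linear in each $Z_i$. By the first fundamental theorem this invariant is an $R$-linear combination of products of traces of the form $\tr(Z_{i_1}U_{i_1}\cdots Z_{i_k}U_{i_k})$. Here each index occurs once in the product, and the $U_i$ are words, possibly empty, in $X,Y_1,Y_2,\dots$ Such a product equals $\tr\bigl((Z_1U_1\otimes\dots\otimes Z_nU_n)\sigma\bigr)$ for a suitable $\sigma\in\sn$. Hence $\Phi$ is an $R$-linear combination of elements $(U_1\otimes\dots\otimes U_n)\sigma$, and we may assume that it is one of them.

Since $\sigma\pi=\pi$, we get
\[
\tr(\pi X^{\otimes n}\Phi)=\tr\bigl(\pi\,(XU_1\otimes\dots\otimes XU_n)\bigr).
\]
This expression is symmetric and multilinear in $U_1,\dots,U_n$. By polarization it is a $\K$-linear combination of invariants $h_n(XU)$, where $U$ is a $\K$-linear combination of words.

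The entries of $XU$ have no constant term. Therefore $e_i(XU)$ and $h_i(XU)$ lie in $R_+$ for $i>0$, and \eqref{eh} gives
\[
h_n(XU)\equiv(-1)^{n-1}\det(XU)=(-1)^{n-1}\det(X)\det(U)\pmod{R_+^2}.
\]
As $\det(U)\in R$, we conclude that $h_n(XU)\in L$.\qed
\end{pf}

\begin{lem}\label{lower}
Let $1\leq s\leq n$ and let $(b_1,\dots,b_s)$ be a permutation of $(n-1,\dots,n-s)$. Then
\[
\tr(X^{b_1}Y_1X^{b_2}Y_2\cdots X^{b_s}Y_s)
\]
is not decomposable. If $s$ is odd, then $\tr(X^{b_1}Y_1X^{b_2}Y_1\cdots X^{b_s}Y_1)$ is not decomposable either.
\end{lem}
\begin{pf}
Let $E_{ij}$ be the matrix units, and read the indices $1,\dots,s$ modulo $s$. Specialize $X$ to $\diag(t_1,\dots,t_n)$, where the $t_i$ are variables. In the first case specialize $Y_i$ to $E_{i,i+1}$ for $i=1,\dots,s$. In the second case specialize $Y_1$ to $\sum_{i=1}^sE_{i,i+1}$.

For an invariant $f$ of the same multidegree as the given trace, let $\bar f$ be its specialization and put
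\[
\varphi(f)=\Alt\Bigl(\bar f\prod_{i=s+1}^nt_i^{\,n-i}\Bigr),\qquad
\Alt=\sum_{\sigma\in\sn}\mathrm{sgn}(\sigma)\,\sigma,
\]
where $\sn$ permutes the $t_i$. The argument of $\Alt$ is homogeneous of degree $\binom n2$.

Let $f$ be a product of at least two traces of nonempty words. Suppose first that one of the words is a power of $X$. Its trace specializes to a symmetric polynomial of positive degree, which can be taken out of $\Alt$. What is left is an alternating polynomial of degree less than $\binom n2$, so it is zero. If no word is a power of $X$, then one of them contains exactly $k$ letters different from $X$, with $0<k<s$. Its specialization shifts the first $s$ coordinate lines cyclically by $k$ places and kills the others, so its trace is zero. Hence $\varphi$ vanishes on the decomposable invariants.

The first trace in the statement specializes to $t_1^{b_1}\cdots t_s^{b_s}$, and $\varphi$ sends it to the Vandermonde determinant, up to sign. The second one specializes to the sum of the $s$ cyclic shifts of this monomial. For odd $s$ these shifts are even permutations, and we get $s$ times the same value.\qed
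\end{pf}

\begin{rem}
Lemma \ref{lower} is Kuzmin's example \cite{kuz}, written for traces. A treatment of that example in arbitrary characteristic is given by Domokos \cite{dom}.
\end{rem}

\begin{pf*}{Proof of Theorem \ref{main1}}
Let $f$ be an invariant as in the first statement. By Lemma \ref{half} it lies in $J\OO$. By Lemma \ref{det} we have
\[
f=g+c\,\tr(X)+c'\det(X),\qquad g\in R_+^2,\quad c,c'\in\K.
\]
Let $g_0\in R_+^2$ be obtained from $g$ by setting all the $Y_i$ equal to zero. The same substitution kills $f$, so that $f=g-g_0\in R_+^2$.

Let now $n\geq3$ and $m\geq2$. The invariants of $X$ alone are generated in degree at most $n$, and $n\leq\binom n2$. Together with the first statement, this shows that no multihomogeneous indecomposable invariant has degree greater than $\binom n2$ in $X$. Finally let $s$ be the odd one among $n-1$ and $n$. Lemma \ref{lower} gives an indecomposable invariant of $X$ and $Y_1$ whose degree in $X$ is $\delta_s(n)=\binom n2$.\qed
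\end{pf*}

\section{Nil algebras}\label{sec3}
Let $T$ be the $R$-algebra with unit generated by the generic matrices. We need the following form of the theorem of Razmyslov \cite{raz} and Procesi \cite[\S4]{pro} on trace identities: the assignment $x\mapsto X$, $y_i\mapsto Y_i$ induces an isomorphism
\begin{equation}\label{rp}
N^1\cong T/R_+T.
\end{equation}

\begin{lem}\label{crit}
Let $w$ be a word in $x,y_1,y_2,\dots$, let $W$ be the corresponding word in the generic matrices, and let $Z$ be one of the $Y_i$ which does not occur in $W$. Then $w=0$ in $N^1$ if and only if $\tr(WZ)$ is decomposable.
\end{lem}
\begin{pf}
If $w=0$, then $W\in R_+T$ by \eqref{rp}, and so $\tr(WZ)\in R_+^2$. Conversely, suppose that $\tr(WZ)$ is a linear combination of products of at least two traces. Taking the part which is linear in $Z$ we get $\tr(WZ)=\sum_ic_i\,\tr(W_iZ)$, where the $c_i\in R_+$ and the words $W_i$ do not involve $Z$. The trace form is nondegenerate, hence $W=\sum_ic_iW_i\in R_+T$. Thus $w=0$ by \eqref{rp}.\qed
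\end{pf}

\begin{lem}\label{local}
Let $A$ be nil of index $n$ and let $x\in A$. Put $B=xA^1$ and $B_0=\{b\in B\,:\,bx=0\}$. Then $B_0$ is an ideal of the algebra $B$, and $B/B_0$ is nil of index $n-1$.
\end{lem}
\begin{pf}
Clearly $B_0$ is a left ideal of $B$, and $B_0B=0$. We have to show that
\begin{equation}\label{drop}
(xu)^{n-1}x=0\qquad\text{for all }u\in A^1.
\end{equation}

Let first $u=1+y$ with $y\in A$, so that $u$ is invertible. For $t\in\K$ put $q=y+txu$. Then $q\in A$ and $1+q=(1+tx)u$. Taking inverses, and using $q^n=x^n=0$, we obtain
\[
\sum_{k=0}^{n-1}(-1)^k(y+txu)^k=u^{-1}\sum_{k=0}^{n-1}(-1)^kt^kx^k.
\]
Since $\K$ is infinite we may compare the coefficients of $t^{n-1}$. This gives $(xu)^{n-1}=u^{-1}x^{n-1}$, and \eqref{drop} follows on multiplying by $x$ on the right.

By homogeneity \eqref{drop} holds for $u=c+y$ with $c\in\K$, $c\neq0$. Its left hand side is a polynomial in $c$, so it holds for $c=0$ as well.\qed
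\end{pf}

\begin{rem}
The quotient $B/B_0$ is the local algebra of $A^1$ at $x$, a construction which goes back to K.~Meyberg \cite{mey}.
\end{rem}

\begin{pf*}{Proof of Theorem \ref{main2}}
The second statement follows from Lemma \ref{lower} and from Lemma \ref{crit} with $Z=Y_s$.

Let us prove \eqref{major}. Since $\delta_j(n)$ is nondecreasing in $j$, we may remove from $I$ the indices with $b_i=0$, and we may assume that $I$ is not empty. Delete from \eqref{word} the factors which come before the first power indexed by $I$ or after the last one. Regard whatever stands between two consecutive powers indexed by $I$ as a single element of $A^1$. The new product is still nonzero. It is therefore enough to prove the following claim: if the product $w$ in \eqref{word} is not zero and all the $b_i$ are positive, then
\[
b_1+\dots+b_s\leq\delta_s(n).
\]

Suppose first that $s\geq n-1$, so that $\delta_s(n)=\binom n2$. By Theorem \ref{main1} and Lemma \ref{crit}, every word with more than $\binom n2$ occurrences of $x$ is zero in $N$. Write each $y_i\in A^1$ as the sum of a scalar and an element of $A$, and expand $w$. We obtain a linear combination of values in $A$ of words with $b_1+\dots+b_s$ occurrences of $x$. Since $w\neq0$, the claim holds in this case. In particular it holds for $n=2$.

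We proceed by induction on $n$, and we may suppose $1\leq s\leq n-2$. If $s=1$ and $b_1=1$ there is nothing to prove. Otherwise take $B$ and $B_0$ as in Lemma \ref{local}, and put $z_i=xy_i\in B$. We have $x\in B$ and $w=w'x$, where
\[
w'=x^{b_1-1}z_1x^{b_2-1}z_2\cdots z_{s-1}x^{b_s-1}\in B.
\]
Since $w\neq0$, the class of $w'$ in $B/B_0$ is not zero. This algebra is nil of index $n-1$, so the theorem for $n-1$ yields
\[
(b_1-1)+\dots+(b_s-1)\leq\delta_s(n-1)=\delta_s(n)-s.
\]
This is the claim.\qed
\end{pf*}

\begin{cor}\label{hull}
Let $s\leq n$. The set of the vectors $(b_1,\dots,b_s)$ for which the monomial \eqref{word} is not zero in $N^1$ has the same convex hull as the set of the nonnegative integer vectors bounded coordinatewise by a permutation of $(n-1,\dots,n-s)$.
\end{cor}
\begin{pf}
If the monomial \eqref{word} is zero in $N^1$, it stays zero when an exponent is raised by one. Indeed, we can substitute $xy_i$ for $y_i$, or multiply by $x$ on the right. By Theorem \ref{main2} the second set is thus contained in the first.

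Conversely, let $(b_1,\dots,b_s)$ be in the first set and let $c_1,\dots,c_s$ be real numbers. Let $c_{i_1}\geq\dots\geq c_{i_k}$ be the positive ones. Summation by parts and \eqref{major} give
\[
\sum_{i=1}^sc_ib_i\leq\sum_{j=1}^kc_{i_j}b_{i_j}\leq\sum_{j=1}^kc_{i_j}(n-j).
\]
The right hand side is the value of the same linear form at a point of the second set. Hence no hyperplane separates $(b_1,\dots,b_s)$ from that set.\qed
\end{pf}

\begin{cor}\label{traces}
Let $s\geq1$ and let $W_1,\dots,W_s$ be nonempty words in the generic matrices. If $\tr(X^{b_1}W_1\cdots X^{b_s}W_s)$ is not decomposable, then \eqref{major} holds.

For $1\leq s\leq n$, the highest degree in $X$ of a multihomogeneous indecomposable element of $R$ having total degree $s$ in the $Y_i$ is exactly $sn-\binom{s+1}2$.
\end{cor}
\begin{pf}
If \eqref{major} fails, then $\tr(X^{b_1}Y_1\cdots X^{b_s}Y_s)$ is decomposable by Theorem \ref{main2} and Lemma \ref{crit}. It remains so when $W_i$ is substituted for $Y_i$. The second statement follows from the first one and from Lemma \ref{lower}, since $R_+/R_+^2$ is spanned by traces of words.\qed
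\end{pf}

\begin{rem}
Minimal generators for the invariants of two matrices were computed by Y.~Teranishi \cite{ter} for $n=3$ and by V.~Drensky and L.~Sadikova \cite{ds} for $n=4$. Their highest degrees in one matrix are $3$ and $6$, as in Theorem \ref{main1}.
\end{rem}

\subsection{Principal ideals}
In what follows $A$ is nil of index $n$, and $(a)$ denotes the two-sided ideal generated by $a\in A$.

\begin{cor}\label{ideal}
For every $x\in A$ we have $(x)^{\binom n2+1}=0$, while $(x)^{\binom n2}\neq0$ in $N$. Moreover $(x^{n-c})^{2c}=0$ for every integer $c$ with $1\leq c\leq n/2$.
\end{cor}
\begin{pf}
The first assertion follows from \eqref{major}, because $\delta_j(n)\leq\binom n2$ for all $j$. The second one is the last statement of Theorem \ref{main2} with $s=n-1$. For the third one, observe that $\delta_{2c}(n)=2c(n-c)-c<2c(n-c)$.\qed
\end{pf}

\begin{rem}
For $c=1$ the last assertion is contained in the identity $x^{n-1}zy^{n-1}=0$, on which Higman's proof \cite{hig} rests.
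\end{rem}

\begin{cor}\label{kuzmin}
Suppose that $A$ has an ideal $H$ such that $H^n=0$ and $A/H$ is generated by one element. Then $A^{\binom{n+1}2}=0$, and the exponent cannot be lowered in this class of algebras.
\end{cor}
\begin{pf}
Choose $x\in A$ whose class generates $A/H$. Then $A$ is spanned by $H$ and by the positive powers of $x$. In a nonzero product of such elements, at most $n-1$ factors are taken from $H$, and at most $\binom n2$ are powers of $x$ by Corollary \ref{ideal}. The product has therefore fewer than $\binom{n+1}2$ factors.

Let now $H$ be the ideal of $N$ generated by the $y_i$. By Theorem \ref{main2} with $s=n$, the monomial $x^{n-1}y_1x^{n-2}y_2\cdots xy_{n-1}$ is not zero in $N$. Its degree in the $y_i$ is $n-1$ and $N$ is multigraded, so it is not zero in $N/H^n$. Its length is $\binom{n+1}2-1$.\qed
\end{pf}

\begin{rem}
Kuzmin's conjecture asserts that Corollary \ref{kuzmin} holds with no assumption on $A$. Our argument does not reach products in which no factor is repeated many times, since Lemma \ref{half} concerns the entries of a single matrix.
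\end{rem}

\begin{thebibliography}{99}

\bibitem{dom0} M.~Domokos, Relative invariants of $3\times3$ matrix triples, Linear and Multilinear Algebra 47 (2000), 175--190.

\bibitem{dom} M.~Domokos, Polynomial bound for the nilpotency index of finitely generated nil algebras, Algebra Number Theory 12 (2018), 1233--1242.

\bibitem{dre} V.~Drensky, Computing with matrix invariants, arXiv:math/0506614.

\bibitem{ds} V.~Drensky, L.~Sadikova, Generators of invariants of two $4\times4$ matrices, arXiv:math/0503146.

\bibitem{di} J.~Dubnov, V.~Ivanov, Sur l'abaissement du degr\'e des polyn\^omes en affineurs, C. R. (Doklady) Acad. Sci. URSS 41 (1943), 95--98.

\bibitem{goel} D.~Goel, Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq3$, arXiv:2611.26641.

\bibitem{hig} G.~Higman, On a conjecture of Nagata, Proc. Cambridge Philos. Soc. 52 (1956), 1--4.

\bibitem{kuz} E.~N.~Kuzmin, On the Nagata--Higman theorem (Russian), in: Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975, 101--107.

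\bibitem{mey} K.~Meyberg, Lectures on Algebras and Triple Systems, University of Virginia, Charlottesville, 1972.

\bibitem{nag} M.~Nagata, On the nilpotency of nil-algebras, J. Math. Soc. Japan 4 (1952), 296--301.

\bibitem{pro} C.~Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.

\bibitem{raz} Yu.~P.~Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero (Russian), Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 723--756.

\bibitem{sz} I.~P.~Shestakov, N.~Zhukavets, On associative algebras satisfying the identity $x^5=0$, Algebra Discrete Math. (2004), no.~1, 112--120.

\bibitem{sib} K.~S.~Sibirski{\u\i}, Algebraic invariants of a system of matrices (Russian), Sibirsk. Mat. Zh. 9 (1968), 152--164.

\bibitem{ter} Y.~Teranishi, The ring of invariants of matrices, Nagoya Math. J. 104 (1986), 149--161.

\bibitem{vl} M.~Vaughan-Lee, An algorithm for computing graded algebras, J. Symbolic Comput. 16 (1993), 345--354.

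\end{thebibliography}

\end{document}
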